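\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{frankslemma}{Lemma}
\newtheorem*{othertheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title[A short proof of the isotopic Franks lemma]
{A Short Proof of the Franks Lemma that Preserves Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gourmelon proved that the derivative of a diffeomorphism along a periodic
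orbit can be moved along a path of cocycles by a local perturbation whose
$C^1$-size is arbitrarily close to the radius of the path, while keeping, away
from the orbit, the local strong stable and unstable manifolds whose directions
exist along the whole path. We give a short proof, in which the perturbation is
an explicit formula. The only dynamical input is the strong stable manifold
theorem.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du lemme de Franks isotopique de Gourmelon.
La perturbation y est d\'efinie par une formule explicite, et le seul outil
dynamique employ\'e est le th\'eor\`eme de la vari\'et\'e stable forte.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in $C^1$-dynamics begin by changing the derivative of a
diffeomorphism along a periodic orbit. The following lemma~\cite{Fr} turns such
a change into an actual perturbation.

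\begin{frankslemma}[Franks]
Let $\mathcal U$ be a $C^1$-neighbourhood of a diffeomorphism $f$ of a compact
manifold. There is $\eta>0$ such that every $\eta$-perturbation of $Df$ along a
periodic orbit is the derivative of some $g\in\mathcal U$ that agrees with $f$
on the orbit and outside a prescribed neighbourhood of it.
\end{frankslemma}

The invariant manifolds of the orbit may move in the process, and homoclinic
relations may be lost. After a first result on finite subsets of these
manifolds~\cite{Go10}, Gourmelon~\cite{Go09} showed that they can be kept in
place away from the orbit, provided that the derivative follows a path along
which their tangent directions persist.

His proof rests on a $C^r$ perturbation result, obtained by fragmenting
diffeomorphisms of a space of orbits. That result is used to linearize $f$ and
to build small ``connections'' between nearby cocycles, which are then rescaled
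and concatenated. The version~\cite{Go12} follows the same scheme, with an
induction on the strong dimensions. Buzzi, Crovisier and
Fisher~\cite[Theorem~3.3]{BCF} have a shorter argument, which also covers
conservative systems. It is restricted to hyperbolic paths, and it preserves a
homoclinic relation rather than the manifolds themselves.

We prove Gourmelon's theorem by writing the perturbation down:
\[
g=\Phi\circ f\circ\Psi\circ\Phi^{-1}.
\]
In a suitable chart, $\Phi$ and $\Psi$ multiply a point $x$ by a matrix that
depends slowly on $\log|x|$. The map $\Psi$ changes the eigenvalues and leaves
the local strong manifolds exactly invariant. The conjugacy $\Phi$ moves the
eigendirections. Since the manifolds never have to be repaired, no
linearization, fragmentation or concatenation is needed.

The ingredients are known. Bonatti and Shinohara~\cite{BS} let a matrix vary
slowly with the radius in order to realize paths of contracting cocycles in the
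plane; this is a continuous form of the nested balls of~\cite{Go09,BCF}. The
moving frame that defines $\Phi$ is Kato's adiabatic
transport~\cite[Ch.~II, \S4]{Ka}. Charts that flatten invariant manifolds are
standard. Our contribution is to combine them in the factorization above.

\subsection{Statement of results}

Let $f$ be a $C^1$-diffeomorphism of a boundaryless Riemannian manifold $M$ of
dimension $d$, compact or not. Let $\Orb$ be the orbit of a point $P$ of period
$p$, and let $\cE=T_{\Orb}M$. A \emph{cocycle} is a $p$-tuple of linear
isomorphisms $T_{f^{n-1}(P)}M\to T_{f^n(P)}M$. We view it as one map
$A\colon\cE\to\cE$, and $\|\cdot\|$ denotes the largest of the $p$ operator
norms.

Order the eigenvalues $\lambda_1,\dots,\lambda_d$ of $A^p$ on a fibre by
increasing modulus, and put $|\lambda_{d+1}|=\infty$. If
$|\lambda_i|<\min(|\lambda_{i+1}|,1)$, the generalized eigenspaces of
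$\lambda_1,\dots,\lambda_i$ span the \emph{$i$-strong stable bundle} of $A$.
For $A=Df|_{\Orb}$, this bundle is tangent to the \emph{$i$-strong stable
manifold} $W^{ss,i}(f)$ of the orbit. The largest of these manifolds is
$W^s(f)$. They are injectively immersed, and compactness, interiors and
distances in them refer to their intrinsic structure. We write
$W^{ss,i}_\varrho(f)$ for the set of points at intrinsic distance less than
$\varrho$ from $\Orb$. Unstable objects, such as $W^{uu,j}(f)$, are the stable
objects of the inverse.

\begin{definition}
A \emph{local stable manifold of dimension $k$} is a union of $p$ disjoint
closed $C^1$ $k$-discs in $W^{ss,k}(f)$, each with one point of $\Orb$ in its
interior, that $f$ maps into its own interior.
\end{definition}

As in~\cite{Go09}, the $C^1$-distance is
\[
\dist(f,g)=\sup_{|v|=1}\max\bigl\{d_{TM}(Df\,v,Dg\,v),\
d_{TM}(Df^{-1}v,Dg^{-1}v)\bigr\},
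\]
where $d_{TM}$ is the distance on $TM$ given by the Levi-Civita connection. We
use only that $d_{TM}$ is continuous and that $d_{TM}(u,v)\le|u-v|$ on each
fibre.

Fix a continuous path of cocycles $(A_t)_{t\in[0,1]}$ with $A_0=Df|_{\Orb}$.
Its \emph{radius} is
\[
R=\max_{t}\max\bigl\{\|A_t-A_0\|,\ \|A_t^{-1}-A_0^{-1}\|\bigr\}.
\]
Let $I$ be the set of $i$ such that every $A_t$ has an $i$-strong stable bundle
$E^i_t$. Let $J$ be the set of $j$ such that every $A_t$ has a $j$-strong
unstable bundle $F^j_t$. No hyperbolicity is assumed. If $I$ or $J$ is empty,
the corresponding assertions below are omitted. The two theorems are those
of~\cite[Theorems~1 and~2]{Go09}.

\begin{theorem}[Gourmelon]\label{t.main}
Let $\delta>R$, let $U$ be a neighbourhood of $\Orb$, and let $W^+(f)$ and
$W^-(f)$ be local stable and unstable manifolds of dimensions $\max I$ and
$\max J$. There are a diffeomorphism $g$ with $\dist(f,g)<\delta$, and local
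stable and unstable manifolds $W^+(g)$ and $W^-(g)$ of the same dimensions,
such that:
\begin{enumerate}
\item[(i)] $g^{\pm1}=f^{\pm1}$ on $\Orb$ and outside $U$;
\item[(ii)] $Dg|_{\Orb}=A_1$;
\item[(iii)] for all $i\in I$ and $j\in J$,
\begin{align*}
\bigl[W^+(g)\cap W^{ss,i}(g)\bigr]\setminus U
 &=\bigl[W^+(f)\cap W^{ss,i}(f)\bigr]\setminus U,\\
\bigl[W^-(g)\cap W^{uu,j}(g)\bigr]\setminus U
 &=\bigl[W^-(f)\cap W^{uu,j}(f)\bigr]\setminus U.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{theorem}[Gourmelon]\label{t.size}
Let $\delta$ and $U$ be as above, and let $\varrho>0$. For $i\in I$ and
$j\in J$, let $K_i\subset W^{ss,i}_\varrho(f)\setminus\Orb$ and
$L_j\subset W^{uu,j}_\varrho(f)\setminus\Orb$ be compact. There is a
diffeomorphism $g$ with $\dist(f,g)<\delta$ that satisfies \textup{(i)} and
\textup{(ii)}, and such that $K_i\subset W^{ss,i}_\varrho(g)$ and
$L_j\subset W^{uu,j}_\varrho(g)$ for all $i\in I$ and $j\in J$.
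\end{theorem}

\begin{remark}\label{r.dim}
The dimension of the discs is left implicit in~\cite{Go09}. Conclusion (iii)
involves only their traces on the strong manifolds of dimensions $\max I$ and
$\max J$, which explains our convention. These are the full stable and unstable
dimensions whenever the latter are constant along the path, for instance on a
hyperbolic path. Section~\ref{s.further} treats discs of larger dimension. It
proves (iii) for them as well, and shows that one cannot always require
$W^\pm(g)$ to consist of discs when the traces do not.
\end{remark}

These statements are the form in which the lemma is applied. Together with
paths of cocycles such as those of Bochi and Bonatti~\cite{BB}, they allow one
to change the spectrum of a saddle inside its homoclinic class;
see~\cite[Section~4]{Go09} and~\cite{BCDG}.

\subsection{Statement of the main perturbation proposition}

A \emph{chart} is a $C^1$ identification of a neighbourhood of $\Orb$ in $M$
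with a neighbourhood of the zero section in $\cE$, whose derivative along
$\Orb$ is the identity. Fix one. For small $\eps>0$, put
\[
V_\eps=\{|x|\le\eps\},\qquad \tau(x)=\eps\log\frac{\eps}{|x|}.
\]
Thus $\tau\le0$ outside $V_\eps$ and $\tau\ge1$ near $\Orb$.

An \emph{isotopy} is a smooth family $(C_t)_{t\in\RR}$ of linear automorphisms
of $\cE$ that preserve each fibre, with $C_t=\Id$ for $t\le0$ and $C_t=C_1$ for
$t\ge1$. It defines a map $\widehat C\colon M\to M$, depending on $\eps$, by
\[
\widehat C(x)=C_{\tau(x)}\,x\ \text{ on }V_\eps,\qquad
\widehat C(x)=x\ \text{ elsewhere}.
\]
On $\Orb$, where $\tau=+\infty$, the index $\tau(x)$ is read as $1$.

\begin{proposition}\label{p.slow}
\textup{(a)} For small $\eps$, the map $\widehat C$ is a diffeomorphism of $M$
that preserves $V_\eps$ and equals $C_1$ near $\Orb$. It maps $E\cap V_\eps$
onto itself for every subbundle $E$ invariant under all the $C_t$.

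\textup{(b)} Let $w$ be a fixed finite composition of maps $f^{\pm1}$ and
$\widehat C^{\pm1}$, possibly involving several isotopies. Let $w_t$ be the
linear map obtained on replacing $f$ by $A_0$ and each $\widehat C$ by $C_t$.
Then, as $(\eps,|x|)\to(0,0)$,
\begin{equation}\label{e.model}
w(x)=w_{\tau(x)}\,x+o(|x|),\qquad Dw(x)=w_{\tau(x)}+o(1).
\end{equation}
\end{proposition}

When \eqref{e.model} holds, we say that $w$ is \emph{modelled on} $w_t$.

\subsection{Structure of the paper}

Section~\ref{s.proof} derives both theorems from Proposition~\ref{p.slow},
which is proved by a direct computation in Section~\ref{s.slow}.
Section~\ref{s.further} concerns Remark~\ref{r.dim} only. ``For small $\eps$''
means for all $\eps$ below a threshold that may depend on all the data chosen
before.

\section{Proof of the isotopic Franks lemma}\label{s.proof}

\begin{proof}[Idea of the proof]
In a moving frame $Q_t$, the strong bundles of $A_t$ become independent of $t$.
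In a good chart, these fixed bundles are the local strong manifolds of $f$. The
path $Q_t^{-1}A_tQ_t$ can then be realized by a map $h$ that leaves the
manifolds invariant, and that still contracts the stable ones because $\tau$
varies slowly. Conjugating $h$ by $\widehat Q$ undoes the change of frame and
moves nothing outside $V_\eps$.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsection{Preliminaries}

We use the following classical result; see~\cite[\S5]{HPS}
or~\cite[Ch.~5]{Sh}.

\begin{othertheorem}[Strong stable manifolds]
Let $\Orb$ be a periodic orbit of a $C^1$-diffeomorphism $u$, and let $E$ be the
$i$-strong stable bundle of $Du|_{\Orb}$. Along $\Orb$ there is a unique germ of
$u$-invariant $C^1$ submanifold tangent to $E$. The germs corresponding to
different values of $i$ are nested.
\end{othertheorem}

The map $u$ contracts this germ for a suitable Euclidean norm. Small balls in
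it are therefore local stable manifolds, their forward iterates shrink to
$\Orb$, and $W^{ss,i}(u)$ is the increasing union of their preimages. In
particular, suppose that the germ coincides with $E$ in some chart. Then, for a
point $x$ whose forward orbit tends to $\Orb$,
\begin{equation}\label{e.crit}
x\in W^{ss,i}(u)\iff u^n(x)\in E\ \text{ for all large }n.
\end{equation}

The inequality $R<\delta$ and the existence of the bundles $E^i_t$ and $F^j_t$
are open conditions on the path. We may therefore smooth it without changing
its endpoints, and assume that $A_t$ is smooth in $t\in\RR$, equal to $A_0$ for
$t\le0$ and to $A_1$ for $t\ge1$. We keep the original sets $I$ and $J$, and
write $E^i=E^i_0$ and $F^j=F^j_0$.

\begin{lemma}[Kato's transport]\label{l.frame}
There is an isotopy $Q_t$ such that $Q_tE^i=E^i_t$ and $Q_tF^j=F^j_t$ for all
$i\in I$, $j\in J$ and $t\in\RR$.
\end{lemma}

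\begin{proof}
Cut the ordered list of eigenvalues of $A_t^p$ after the positions $i\in I$ and
$d-j$, $j\in J$. The modulus jumps at each cut, so the spectral projections
$\Pi^k=\Pi^k_t$ of the resulting groups are real and smooth in $t$. Each of
$E^i_t$ and $F^j_t$ is the sum of the images of a fixed set of them. Solve
\[
\dot Q=XQ,\qquad Q_0=\Id,\qquad\text{where }X=\sum_k\dot\Pi^k\Pi^k.
\]
Since $X$ vanishes outside $[0,1]$, this is an isotopy. We have
$X\Pi^l=\dot\Pi^l\Pi^l$. Differentiating $\Pi^l\Pi^k=\delta_{kl}\Pi^l$ and using
$\sum_k\Pi^k=\Id$ gives $\Pi^lX=\dot\Pi^l\Pi^l-\dot\Pi^l$. Hence
\[
\tfrac{d}{dt}\bigl(Q^{-1}\Pi^lQ\bigr)
=Q^{-1}\bigl(\dot\Pi^l+\Pi^lX-X\Pi^l\bigr)Q=0,
\]
that is, $\Pi^l_tQ_t=Q_t\Pi^l_0$.
\end{proof}

\begin{lemma}\label{l.chart}
There is a chart in which the germs of the $i$-strong stable and $j$-strong
unstable manifolds of $f$ are $E^i$ and $F^j$, for all $i\in I$ and $j\in J$.
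\end{lemma}

\begin{proof}
Start from any chart. Treat the stable germs by decreasing dimension, and then
the unstable germs by decreasing dimension. Let $E$ be the tangent bundle of
the current germ along $\Orb$, and let $\pi$ be the spectral projection onto
$E$. The germ is the graph of a $C^1$ map $\gamma\colon E\to\ker\pi$ that
vanishes on $\Orb$ together with its derivative. The change of coordinates
$x\mapsto x-\gamma(\pi x)$ flattens it.

This change preserves every germ $E'$ flattened earlier. Indeed, either $E'$
contains both $E$ and the current germ, so that $\gamma$ takes its values in
$E'$, or $E'\subset\ker\pi$ and $E'$ is fixed pointwise.
\end{proof}

From now on we work in this chart.

\subsection{Proof of Theorem~\ref{t.main}}

There are three steps.

\medskip
\noindent\emph{Step 1: the perturbation and its size.}
Put
\[
T_t=Q_t^{-1}A_tQ_t,\qquad S_t=A_0^{-1}T_t.
\]
Then $S_t$ is an isotopy, and both $T_t$ and $S_t$ preserve every $E^i$ and
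every $F^j$. For small $\eps$, define the diffeomorphisms
\[
\Phi=\widehat Q,\qquad\Psi=\widehat S,\qquad
h=f\circ\Psi,\qquad g=\Phi\circ h\circ\Phi^{-1}.
\]
We have $g^{\pm1}=f^{\pm1}$ on $\Orb$ and outside
$f^{-1}(V_\eps)\cup V_\eps\cup f(V_\eps)$. This gives (i) for small $\eps$.
Along $\Orb$, we have $Dh=T_1$ and $Dg=Q_1T_1Q_1^{-1}=A_1$, which is (ii).

By Proposition~\ref{p.slow}(b), the maps $g^{\pm1}$ are modelled on
$A_t^{\pm1}$. Suppose that $\dist(f,g)\ge\delta$ along a sequence
$\eps_k\to0$. After passing to a subsequence, there are a sign and unit vectors
$v_k$, based at points $x_k$, with
\[
d_{TM}(Dg^{\pm1}v_k,Df^{\pm1}v_k)\ge(R+\delta)/2 .
\]
The points $x_k$ tend to $\Orb$. We may assume that $v_k\to v\in\cE$ and that
$A_{\tau(x_k)}\to A_t$ for some $t\in[0,1]$. By \eqref{e.model}, the two vectors
above converge to $A_t^{\pm1}v$ and $A_0^{\pm1}v$. These lie in the same fibre,
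at distance at most $R$, a contradiction. So $\dist(f,g)<\delta$ for small
$\eps$.

\medskip
\noindent\emph{Step 2: $h$ has the same local manifolds as $f$.}
Write $m=\max I$, $W=W^+(f)$ and $W^i=W\cap W^{ss,i}(f)$, so that $W^m=W$.

\begin{claim}\label{c.flat}
For small $\eps$, we have $W^i\cap V_\eps=E^i\cap V_\eps$ for all $i\in I$.
\end{claim}

\begin{proof}
The set $W$ is a compact embedded submanifold with $\Orb$ in its interior. It
thus coincides near $\Orb$ with its germ $E^m$, which is the case $i=m$. By
invariance of the germ $E^i$, there is $r>0$ such that
$x\in E^i\iff f(x)\in E^i$ for $x\in V_r$. For small $\eps$, the forward
$f$-orbit of any $x\in E^m\cap V_\eps$ stays in $V_r$ and tends to $\Orb$. By
\eqref{e.crit}, such a point is in $W^{ss,i}(f)$ if and only if it is in $E^i$.
\end{proof}

Take $\eps$ so small that $V_\eps$ also misses $\partial W$. By
Claim~\ref{c.flat} and Proposition~\ref{p.slow}(a), the diffeomorphism $\Psi$
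maps each $W^i$, and $\Int W$, onto itself. Since $W^{ss,i}(f)$ is
$f$-invariant, we obtain
\begin{equation}\label{e.inv}
h(W)\subset\Int W,\qquad\text{and}\qquad
h(x)\in W^i\iff x\in W^i\quad\text{for }x\in W.
\end{equation}

\begin{claim}\label{c.contract}
For small $\eps$, the iterates $h^n$ tend to $\Orb$ uniformly on $W$.
\end{claim}

\begin{proof}
The restriction of $T_t$ to $E^m$ is conjugate to that of $A_t$ to $E^m_t$. So
some power of it has norm less than $1/4$, and the same power works for nearby
$t$. A common multiple $N$ of finitely many such exponents satisfies
$\|T_t^N|_{E^m}\|<1/4$ for all $t$. This $N$ does not depend on $\eps$, and
$h^N$ is modelled on $T_t^N$. Hence, for small $\eps$,
\[
|h^N(x)|\le|x|/2\qquad\text{for all }x\in E^m\cap V_\eps=W\cap V_\eps .
\]
By \eqref{e.inv}, this inequality can be iterated. Finally, choose $n_0$ with
$f^{n_0}(W)\subset V_\eps$. A segment of $h$-orbit that avoids $V_\eps$ is a
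segment of $f$-orbit, so every $h$-orbit starting in $W$ meets $V_\eps$ by time
$n_0$.
\end{proof}

Near $\Orb$ we have $h=f\circ S_1$, so $h$ preserves the germ of $E^i$.
Moreover $E^i=Q_1^{-1}E^i_1$ is the $i$-strong stable bundle of
$Dh|_{\Orb}=T_1$. By uniqueness, $E^i$ is the germ of the $i$-strong stable
manifold of $h$. For $x\in W$, the two claims, \eqref{e.crit} and \eqref{e.inv}
now give
\[
x\in W^{ss,i}(h)\iff h^n(x)\in W^i\text{ for all large }n\iff x\in W^i .
\]
By uniform convergence, a single iterate of $h$ sends all of $W^i$ into a small
ball of that germ. The inclusion $W^i\subset W^{ss,i}(h)$ is therefore
continuous for the intrinsic topology of $W^{ss,i}(h)$. In particular, $W$ is a
local stable manifold for $h$.

The same argument applies to $W^-(f)$ and the bundles $F^j$, with
$h^{-1}=\Psi^{-1}\circ f^{-1}$ in place of $h$. Indeed, $\Psi^{-1}$ preserves
$V_\eps$ and each $F^j\cap V_\eps$, and $h^{-N}$ is modelled on $T_t^{-N}$.

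\medskip
\noindent\emph{Step 3: back to $g$.}
The map $\Phi$ conjugates $h$ to $g$. So $W^\pm(g)=\Phi(W^\pm(f))$ are local
stable and unstable manifolds for $g$, and
\begin{equation}\label{e.final}
W^+(g)\cap W^{ss,i}(g)=\Phi\bigl(W^+(f)\cap W^{ss,i}(f)\bigr)
\qquad(i\in I).
\end{equation}
The same holds on the unstable side. Since $\Phi$ is a bijection equal to the
identity outside $U$, this gives (iii). \qed

\subsection{Proof of Theorem~\ref{t.size}}

By compactness, there are $\varrho'<\varrho$ and, for each $i\in I$, a compact
subset of $W^{ss,i}(f)$ within which every point of $K_i$ is joined to $\Orb$ by
a path of length at most $\varrho'$. Choose a local stable manifold $W$ of
dimension $m$ containing these compact sets, and do likewise on the unstable
side. Let $g$ be as above, with $\eps$ so small that $V_\eps$ misses every $K_i$
and $L_j$.

Follow such a path from $x\in K_i$ until it first meets $V_\eps$, at a point
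$y$. By Claim~\ref{c.flat} we have $y\in E^i$, and the radial segment from $y$
to $\Orb$ lies in $W^i$. The map $\Phi$ fixes the path from $x$ to $y$. It sends
the segment to a path of length $O(\eps)$, because $D\Phi$ is bounded on
$V_\eps$ independently of $\eps$, by \eqref{e.model}. By \eqref{e.final}, we
have joined $x$ to $\Orb$ inside $W^{ss,i}(g)$ by a path of length at most
$\varrho'+O(\eps)$. This is less than $\varrho$ for small $\eps$, uniformly in
$x$. The sets $L_j$ are handled in the same way. \qed

\section{Proof of Proposition~\ref{p.slow}}\label{s.slow}

(a) The formula $\widehat C(x)=C_{\tau(x)}x$ defines a smooth map on the whole
of each fibre of $\cE$. It equals $C_1$ near $0$ and the identity outside
$V_\eps$. For $x\ne0$,
\[
D\widehat C(x)\,v=C_{\tau(x)}v
-\eps\,\frac{\langle x,v\rangle}{|x|^2}\,\dot C_{\tau(x)}\,x,
\]
so that everywhere
\begin{equation}\label{e.der}
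\|D\widehat C(x)-C_{\tau(x)}\|\le\eps\max_t\|\dot C_t\| .
\end{equation}
The inverses $C_t^{-1}$ are bounded. For small $\eps$, the map $\widehat C$ is
thus a local diffeomorphism of the fibre. Being proper, it is a covering of a
vector space, hence a diffeomorphism. It fixes the complement of $V_\eps$
pointwise, so it preserves $V_\eps$ and defines a diffeomorphism of $M$. If $E$
is invariant under all the $C_t$, then $\widehat C(x)\in E\iff x\in E$.

\medskip
(b) The key property of $\tau$ is that
\begin{equation}\label{e.tau}
K^{-1}|x|\le|y|\le K|x|\quad\Longrightarrow\quad
|\tau(y)-\tau(x)|\le\eps\log K .
\end{equation}
All the paths $w_t$ that occur are Lipschitz in $t$, and $w_t^{\pm1}$ are
bounded. On $\Orb$ there is nothing to prove, so let $x\notin\Orb$.

The maps $f^{\pm1}$ are modelled on the constant paths $A_0^{\pm1}$, since they
are $C^1$. The map $\widehat C$ is modelled on $C_t$, by \eqref{e.der}. For
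$y=\widehat C^{-1}(x)$, we have
\[
y=C_{\tau(y)}^{-1}\,x,\qquad
D\widehat C^{-1}(x)=\bigl(C_{\tau(y)}+O(\eps)\bigr)^{-1}.
\]
The first equality and \eqref{e.tau} give $\tau(y)=\tau(x)+O(\eps)$. Hence
$\widehat C^{-1}$ is modelled on $C_t^{-1}$.

Finally, let $w$ and $w'$ be modelled on $w_t$ and $w'_t$. Near
$(\eps,|x|)=(0,0)$, the ratio $|w(x)|/|x|$ is bounded away from $0$ and
$\infty$. By \eqref{e.tau}, it follows that
$w'_{\tau(w(x))}=w'_{\tau(x)}+O(\eps)$. Substitution and the chain rule then
show that $w'\circ w$ is modelled on $w'_tw_t$. \qed

\section{Further results}\label{s.further}

When the stable dimension varies along the path, $m=\max I$ may be smaller than
$\dim W^s(f)$ or $\dim W^s(g)$. The same perturbation $g$ serves for local
manifolds of these larger dimensions. We state this on the stable side; it
holds simultaneously on the unstable side.

\begin{proposition}\label{p.thick}
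In Theorem~\ref{t.main}, let $W^+(f)$ have any dimension $k\ge m$, and put
$D=W^+(f)\cap W^{ss,m}(f)$. Then \textup{(iii)} holds with $W^+(g)$ a compact
neighbourhood of $\Orb$ in $W^s(g)$ that $g$ maps into its interior. If $D$ is
a union of $p$ discs, as when $k=m$, then $W^+(g)$ can be taken to be a local
stable manifold of dimension $\dim W^s(g)$.
\end{proposition}

\begin{proof}
By the argument of Claim~\ref{c.flat}, $W^{ss,m}(f)$ is a closed submanifold of
$W^{ss,k}(f)$ near $\Orb$, hence everywhere by invariance. So $D$ is a compact
neighbourhood of $\Orb$ in $W^{ss,m}(f)$, and $f(D)\subset\Int D$. Apply
Section~\ref{s.proof} to a local stable manifold $W$ of dimension $m$ with
$D\subset\Int W$. For small $\eps$ we have $\Psi(D)=D$. Thus $\Delta=\Phi(D)$ is
a compact neighbourhood of $\Orb$ in $W^{ss,m}(g)$, we have
$g(\Delta)\subset\Int\Delta$, and (iii) holds with $\Delta$ in place of
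$W^+(g)$. If $\dim W^s(g)=m$, we are done.

Otherwise we thicken $\Delta$ without changing its trace on $W^{ss,m}(g)$.
Lemma~\ref{l.chart}, applied to $g$ and a constant path, gives coordinates
$(x,y)$ on $W^s(g)$ near $\Orb$ in which $W^{ss,m}(g)=\{y=0\}$. Choose the
Euclidean norm of $y$ so that the map induced by $Dg|_{\Orb}$ on the $y$
coordinate has norm less than some $\lambda<1$. By the mean value inequality,
$g$ multiplies $|y|$ by at most $\lambda$ near $\Orb$. It suffices to thicken an
iterate $g^n(\Delta)$ and pull back, so we may assume that $\Delta$ lies in this
region. For small $\eta>0$ there is a compact set $\Delta'\subset\Int\Delta$
with
\[
g\bigl(\Delta\times\{|y|\le\eta\}\bigr)\subset
\Delta'\times\{|y|\le\lambda\eta\}.
\]
So $\Delta\times\{|y|\le\eta\}$ is the required neighbourhood.

If $\Delta$ is a union of discs, identify each with the unit ball. Then
$\Delta'\subset\{|x|\le c\}$ for some $c<1$. Choose an integer $\ell$ with
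$c^{2\ell}+\lambda^2<1$. The set $\{|x|^{2\ell}+|y/\eta|^2\le1\}$ is a union of
$p$ discs, is mapped into its interior, and meets $\{y=0\}$ in $\Delta$.
\end{proof}

\begin{remark}
The condition on $D$ cannot be dropped. On $\RR^2$, take
$f(x,y)=(x/4,y/2)$ and $A_t=\operatorname{diag}\bigl(1/4,(1+3t)/2\bigr)$, so
that $I=\{1\}$. Every smooth disc that contains the closed unit disc and lies in
the open disc of radius $2$ is a local stable manifold for $f$. Choose one that
meets the horizontal axis in $[-1,1]\cup\{3/2\}$, and let $U$ be the disc of
radius $1/2$. If $Dg(0)=A_1$, the local stable manifolds of $g$ are arcs. An arc
has no isolated point, so none of them satisfies (iii).
\end{remark}

\end{document}
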